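\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lcis}{\operatorname{lcis}}
\newcommand{\poly}{\operatorname{poly}}

\title{The longest common increasing subsequence problem\\ is strongly sub-quadratic unless the symbols follow Zipf's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Increasing Subsequence problem (LCIS) has a quadratic-time algorithm and a matching conditional lower bound. We determine which distributions of symbols are responsible for this bound. For any input of length $n$, the $K$-th most frequent symbol occurs at most $n/K$ times. We show that if it occurs at most $n^{1-2\varepsilon}/K$ times for even one $K \le n^{1-\varepsilon}$, then LCIS can be found in $\Ot(n^{2-\varepsilon})$ time. More generally, we assign to the list of symbol frequencies a single number $\Lambda$, its \emph{capacity}. LCIS can always be found in $\Ot(n\Lambda)$ time, and, up to logarithmic factors, these frequencies are enough to encode any instance of length $\Lambda$.

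The proof rests on a new way of counting the \emph{significant pairs} introduced by Duraj (STACS 2020). It also settles two questions from that paper: the maximal number of significant pairs is $\Theta(n^2/\log n)$, and they can be used to solve LCIS in $\Oh(n^2(\log\log n)^2/\log n)$ worst-case time.
\end{abstract}

\section{Introduction}

In the Longest Common Subsequence problem (LCS) we are given two integer sequences $A$ and $B$, of total length $n$, and look for a longest sequence that is a subsequence of both. In the Longest Common Increasing Subsequence problem (LCIS), this sequence must also be strictly increasing.

LCS can be solved in quadratic time \cite{WF74}, and tabulation removes some logarithmic factors \cite{MP80}. It is also known which inputs are the hard ones: Bringmann and K\"unnemann \cite{BK18} determined the conditional complexity of LCS in terms of all its standard parameters. In particular, LCS is already hard over two symbols.

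For LCIS, the first $\Oh(n^2)$-time algorithm is due to Yang, Huang and Chao \cite{YHC05}. Duraj, K\"unnemann and Polak \cite{DKP19} proved that an $\Oh(n^{2-\varepsilon})$-time algorithm would give a strongly sub-quadratic algorithm for Orthogonal Vectors, and a faster satisfiability algorithm for branching programs. Their result was stated under the Strong Exponential Time Hypothesis, whose refutation has since been announced \cite{OpenAI26}. The Orthogonal Vectors problem is not affected and remains open (see \cite{Chu26} for the current status).

Two kinds of inputs are known to be easier. If there are only $r$ pairs of positions with $A[x]=B[y]$, the problem can be solved in $\Ot(n+r)$ time \cite{CZF07}. If the answer is $L$, it can be solved in $\Ot(nL)$ time \cite{KBKK11}, and $L$ is at most the number of distinct symbols. A hard instance thus needs some very frequent symbols, as well as many rare ones. The instances of \cite{DKP19} have much more than that: they contain about $K$ symbols of frequency about $n/K$, for \emph{every} $K$.

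The first $o(n^2)$-time algorithm was given by Duraj \cite{Dur20}. He singled out the \emph{significant} pairs of positions, proved that there are $\Oh(n^2/\log^{1/3} n)$ of them, and derived an $\Oh(n^2(\log\log n)^2/\log^{1/6}n)$-time algorithm. He also gave sequences with $\Omega(n^2/\log n)$ significant pairs, asked for the right bound, and conjectured that the technique leads to running time $n^2(\log\log n)^{\Oh(1)}/\log n$. Agrawal and Gawrychowski \cite{AG20} later achieved $\Oh(n^2\log\log n/\sqrt{\log n})$ by tabulation, and Agrawal \cite{Agr21} improved this to $\Oh(n^2(\log\log n)^2/\log^{2/3} n)$. All these savings are polylogarithmic, and they leave open a more basic question: \emph{Which inputs really need quadratic time? Is the peculiar frequency pattern of the known hard instances necessary?}

We show that it is necessary. The $K$-th most frequent symbol can never occur more than $n/K$ times. If it falls polynomially short of this bound at any one scale $K$, then LCIS can be found in strongly sub-quadratic time. In other words, the frequencies of a hard instance must follow Zipf's law over the whole range of $K$. For example, suppose that $\log^2 n$ symbols are arbitrarily frequent and all the others occur once in each sequence. The bounds in terms of $r$ and $L$ may both be nearly quadratic here, while our algorithm takes $\Ot(n^{3/2})$ time.

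This follows from a bound on the number of significant pairs in terms of symbol frequencies, together with an algorithm that lists these pairs in time almost proportional to their number. In the worst case the bound is $\Oh(n^2/\log n)$, which matches Duraj's example and proves his conjecture. We complement the algorithm with lower bounds that hold for every frequency distribution. We do not obtain a strongly sub-quadratic algorithm for all inputs, which by \cite{DKP19} would refute the Orthogonal Vectors hypothesis.

\section{Basic notions and paper outline}

Throughout the paper $n=|A|+|B|$, and $L$ is the length of an LCIS of $A$ and $B$. We assume that $L\ge1$. The elements of the sequences are called \emph{symbols}. We work in the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and $\Ot$ hides factors polylogarithmic in $n$.

\begin{definition}[Matching pair]
A pair of positions $(x,y)$ is a \emph{matching pair} if $A[x]=B[y]$. It is a \emph{$\sigma$-pair} if this common symbol is $\sigma$. We write $(x,y)\le(x',y')$ if $x\le x'$ and $y\le y'$. For matching pairs, we write $(x,y)\prec(x',y')$ if $x<x'$, $y<y'$ and $A[x]<A[x']$.
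\end{definition}

Common increasing subsequences correspond to chains $p_1\prec p_2\prec\ldots\prec p_k$ of matching pairs. The \emph{value} $\val(p)$ of a matching pair $p$ is the maximal length of a chain that ends with $p$. In a longest chain ending with $p$, the $k$-th element has value exactly $k$.

\begin{definition}[Significant pair \cite{Dur20}]
A $\sigma$-pair $p$ is \emph{significant} if every other $\sigma$-pair $p'\le p$ has $\val(p')<\val(p)$. We denote by $s$ the total number of significant pairs.
\end{definition}

Let $\sigma$ occur at positions $x_1<\ldots<x_a$ of $A$ and $y_1<\ldots<y_b$ of $B$. We arrange the $\sigma$-pairs in a grid with $a$ rows and $b$ columns, and identify $(x_i,y_j)$ with the cell $(i,j)$. Let $g(i,j)=\val(x_i,y_j)$, and let $g(i,j)=0$ if $i=0$ or $j=0$. Finally, put
\[ g^-(i,j)=\max\{g(i-1,j),\,g(i,j-1)\}. \]

\begin{claim}\label{claim:grid}
The function $g$ is non-decreasing in both arguments. A cell $(i,j)$ is significant if and only if $g(i,j)>g^-(i,j)$. Significant cells in one row, or in one column, have different values. In particular, $s\le nL$.
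\end{claim}
\begin{proof}
The last element of a chain can be replaced by any later pair with the same symbol, so $g$ is non-decreasing. The next two statements follow from this and from the definition. The grids of all symbols have at most $n$ rows in total, and each row has at most $L$ significant cells.
\end{proof}

Our bounds depend only on how often the symbols occur.

\begin{definition}[Profile]
A \emph{profile} is a non-empty, non-increasing list $u=(u_1,u_2,\ldots,u_h)$ of positive integers. We put $u_i=0$ for $i>h$, and $\|u\|=\sum_i u_i$. The \emph{frequency} of a symbol is the larger of its numbers of occurrences in $A$ and in $B$. The profile of $A$ and $B$ is the sorted list of all frequencies, so it satisfies $\|u\|\le n$.
\end{definition}

\begin{definition}[Capacity]
The \emph{capacity} $\Lambda(u)$ is the largest power of two $m$ such that
\begin{equation}\label{eq:capacity}
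\sum_i \min(u_i,f)^2\ \ge\ f\cdot m \qquad\text{for every power of two } f\le m.
\end{equation}
\end{definition}

Condition \eqref{eq:capacity}. always holds for $m=1$, and the case $f=1$ shows that $\Lambda(u)\le h$. The basic example is the Zipf profile $u_i=\lfloor m/i\rfloor$ for $i\le m$. It has $m/f$ entries that are at least $f$, so its capacity is at least $m$.

Our main result consists of the next two theorems. The first one counts significant pairs and the second one finds them.

\begin{theorem}\label{thm:count}
If $A$ and $B$ have profile $u$ of capacity $\Lambda$, then
\[ s\ \le\ 32\sum_i u_i\cdot\min(u_i,\Lambda)\ \le\ 32\,n\Lambda. \]
\end{theorem}

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm which finds all significant pairs, and an LCIS, in time
\[ \Oh\Big(n\log n+s\cdot\log\Big(1+\frac{nL}{s}\Big)\cdot\log\log n\Big)=\Ot(n+s). \]
\end{theorem}

Two different estimates of the capacity give the results announced in the introduction.

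\begin{corollary}\label{cor:zipf}
For every integer $K\ge1$, the algorithm runs in $\Ot\big(nK+n\sqrt{KR_K}\big)$ time, where $R_K=\sum_{i>K}u_i^2$. In particular, if $u_K\le n^{1-2\varepsilon}/K$ for some $K\le n^{1-\varepsilon}$, it runs in $\Ot(n^{2-\varepsilon})$ time.
\end{corollary}

\begin{corollary}\label{cor:worst}
The maximal number of significant pairs is $\Theta(n^2/\log n)$, and the algorithm always runs in $\Oh(n^2(\log\log n)^2/\log n)$ time.
\end{corollary}

To state the converse results, we say that a set of symbols \emph{fits} a profile $u$ if the $i$-th largest of their frequencies is at most $u_i$, for every $i$. An instance fits $u$ if the set of all its symbols does. Let $t\times u$ be the profile in which every entry of $u$ is repeated $t$ times. It follows from \eqref{eq:capacity} that $\Lambda(t\times u)\le 2t\Lambda(u)$, so passing from $u$ to $t\times u$ changes the bound of Theorem~\ref{thm:count} by a factor of $\Oh(t^2)$ only.

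\begin{theorem}\label{thm:encode}
Let $u$ be a profile of capacity $\Lambda$. Every instance of total length at most $\Lambda$ can be transformed, in time near-linear in $\|u\|$, into an instance which has the same LCIS length and fits $8(1+\log\Lambda)\times u$.
\end{theorem}

This gives an unconditional dichotomy. Profiles of size $n$ and capacity at most $n^{1-\varepsilon}$ admit a strongly sub-quadratic algorithm. Profiles of capacity $n^{1-o(1)}$, repeated $\Oh(\log n)$ times, admit one only if the general problem does. For the intermediate capacities we have a conditional bound. In the Orthogonal Vectors problem (OV) we are given two sets of $n$ vectors from $\{0,1\}^d$ and ask for an orthogonal pair, one vector from each set. The \emph{OV hypothesis} says that this cannot be done in $\Oh(n^{2-\varepsilon}\poly(d))$ time for any $\varepsilon>0$.

\begin{theorem}\label{thm:lower}
Let $\gamma,\varepsilon>0$. For every $n$, let $u=u^{(n)}$ be a profile with $\|u\|\le n$, computable in $\Ot(n)$ time, and suppose that
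\[ E=\sum_i\min(u_i,\Lambda(u))^2 \]
is at least $n^{1+\gamma}$ for all large $n$. Unless the OV hypothesis fails, no algorithm solves LCIS on instances fitting $t\times u^{(n)}$ in $\Oh(E^{1-\varepsilon}\poly(t))$ time.
\end{theorem}

The bounds of Theorems~\ref{thm:count} and~\ref{thm:lower} agree whenever no frequency exceeds the capacity. They also show that $n\Lambda$ is the right bound in terms of $n$ and $\Lambda$ for all $\Lambda\ge\sqrt n$. Indeed, for a power of two $m$ with $\sqrt n\le m\le n$, extend the Zipf profile $\lfloor m/i\rfloor$ by $\lfloor n/m\rfloor$ entries equal to $m$. The result has size $\Ot(n)$, capacity between $m$ and $2m$, and $E=\Omega(nm)$.

Section~\ref{sec:count} proves Theorem~\ref{thm:count} and both corollaries. Section~\ref{sec:algo} describes the algorithm of Theorem~\ref{thm:algo}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:encode} and~\ref{thm:lower}.

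\section{Counting significant pairs}\label{sec:count}

\subsection{The idea}

Suppose that the grid of $\sigma$ has size $m\times m$ and that all its cells are significant, so that the value grows with every step in either direction. For every cell, take a longest chain ending there, and look at the $K$ pairs that precede the cell in this chain. There are about $Km^2$ such places to be filled.

One symbol $\tau$ can fill at most $m^2$ of them, as it appears at most once in each chain. There is also a second limit. A single $\tau$-pair $p$ can serve only cells that come after $p$ and have value at most $\val(p)+K$, and these lie in a $K\times K$ square. So a symbol of frequency $u_\tau$ fills at most $\min(m,Ku_\tau)^2$ places. With $f=m/K$, we arrive at condition \eqref{eq:capacity}. Each of the $\log m$ scales $f$ needs its own symbols, of total frequency about $m$, and so $m\log m=\Oh(n)$.

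Looking at predecessors at every dyadic depth is Duraj's idea \cite{Dur20}. His proof counts the positions that they occupy in one sequence, and balances this against the number of distinct symbols. We count the predecessors as pairs, which treats both limits at once. To handle grids in which only some cells are significant, we discard the cells near which the value grows too slowly. It turns out to be enough to do this in one direction.

\subsection{Predecessors at a fixed depth}

Let $u_\tau$ denote the frequency of a symbol $\tau$.

\begin{lemma}\label{lem:key}
Let $\sigma$ occur $a\ge1$ times in $A$ and $b\ge1$ times in $B$. Let $S$ be the set of significant $\sigma$-pairs, and let $\lambda=|S|/\sqrt{ab}$. Then for every integer $K$ with $1\le K\le\lambda/4$,
\[ \sum_\tau\min\Big(1,\ \frac{3K^2u_\tau^2}{\lambda^2}\Big)\ \ge\ \frac K4. \]
\end{lemma}

\begin{proof}
Put $t=\lceil 2Kab/|S|\rceil$. Since $|S|\le ab$, we have $t\le 3Kab/|S|$. Call a cell $(i,j)\in S$
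\begin{itemize}
\item \emph{low}, if $g(i,j)\le K$;
\item \emph{flat}, if $i>t$ and $g(i-t,j)>g(i,j)-K$;
\item \emph{good}, if it is neither low nor flat.
\end{itemize}

By Claim~\ref{claim:grid}, every row and every column has at most $K$ low cells. Their number is thus at most $K\min(a,b)\le K\sqrt{ab}=K|S|/\lambda\le|S|/4$.

Let every flat cell $(i,j)$ put a token on each of the $t$ cells $(i',j)$ with $i-t\le i'<i$. If $(i',j)$ gets a token from $(i,j)$, then
\[ g(i',j)\ \le\ g(i,j)\ <\ g(i-t,j)+K\ \le\ g(i',j)+K. \]
Significant cells of column $j$ have different values, so $(i',j)$ gets at most $K$ tokens. Hence there are at most $Kab/t\le|S|/2$ flat cells, and at least $|S|/4$ cells are good.

For every good cell, fix a longest chain ending with it. This chain has more than $K$ elements. We call the $K$ elements directly before the last one the \emph{witnesses} of the cell. They have $K$ different symbols, all smaller than $\sigma$.

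We claim that a matching pair $p=(x,y)$ is a witness of at most $Kt$ good cells. Let $i_0$ be the first row with $x_{i_0}>x$, and let $p$ be a witness of $(i,j)$. Then $i\ge i_0$, $y_j>y$, and
\begin{equation}\label{eq:range}
\val(p)<g(i,j)\le\val(p)+K.
\end{equation}
If we had $i-t\ge i_0$, then $p\prec(x_{i-t},y_j)$. This would give $g(i-t,j)>\val(p)\ge g(i,j)-K$, and the cell $(i,j)$ would be flat. Therefore $i_0\le i<i_0+t$. Each of these $t$ rows has at most $K$ significant cells satisfying \eqref{eq:range}, which proves the claim.

Now count the incidences between good cells and their witnesses. There are at least $K|S|/4$ of them. A symbol $\tau$ accounts for at most $|S|$ incidences, as each cell has at most one witness with this symbol. By the claim, it also accounts for at most $u_\tau^2\cdot Kt$. Thus
\[ \frac{K|S|}{4}\ \le\ \sum_\tau\min\Big(|S|,\ \frac{3K^2u_\tau^2\,ab}{|S|}\Big), \]
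and it remains to divide both sides by $|S|$.
\end{proof}

\subsection{From predecessors to capacity}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a symbol $\sigma$ that occurs in both sequences, and keep the notation of Lemma~\ref{lem:key}. We show that $\lambda<32\Lambda$.

Suppose otherwise, and let $m=2\Lambda\le\lambda/16$. Take any power of two $f\le m$ and put $K=4m/f$. This is an integer with $K\le4m\le\lambda/4$, and
\[ \frac{3K^2}{\lambda^2}=\frac{48m^2}{f^2\lambda^2}\le\frac1{f^2}. \]
Lemma~\ref{lem:key} gives $\sum_\tau\min(1,u_\tau^2/f^2)\ge m/f$. Multiplying by $f^2$, we see that $m=2\Lambda$ satisfies \eqref{eq:capacity}, contrary to the definition of $\Lambda$.

So the number of significant $\sigma$-pairs is $\lambda\sqrt{ab}\le32\Lambda u_\sigma$. It is also at most $u_\sigma^2$. Summing over all symbols proves the theorem.
\end{proof}

Given Theorem~\ref{thm:algo}, the corollaries only require upper bounds on $\Lambda$.

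\begin{proof}[Proof of Corollary~\ref{cor:zipf}]
We show that $\Lambda\le\max\{2K,\sqrt{8KR_K}\}$. Assume that $\Lambda\ge2K$, and choose a power of two $f$ with $\Lambda/(4K)<f\le\Lambda/(2K)$. By \eqref{eq:capacity},
\[ f\Lambda\ \le\ Kf^2+R_K\ \le\ f\Lambda/2+R_K. \]
Hence $R_K\ge f\Lambda/2>\Lambda^2/(8K)$, as needed. The running time is $\Ot(n\Lambda)$ by Theorems~\ref{thm:count} and~\ref{thm:algo}. For the second statement, note that $KR_K\le Ku_K\cdot n\le n^{2-2\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
For every $i$, with $f$ ranging over the powers of two,
\[ \sum_f\frac{\min(u_i,f)^2}{f}=\sum_{f\le u_i}f+\sum_{f>u_i}\frac{u_i^2}{f}\ \le\ 4u_i. \]
Divide \eqref{eq:capacity} by $f$ and sum over all $f\le\Lambda$. This gives $\Lambda(1+\log\Lambda)\le4n$, so $\Lambda=\Oh(n/\log n)$ and $s=\Oh(n^2/\log n)$. Sequences with $\Omega(n^2/\log n)$ significant pairs are constructed in \cite[Appendix~B]{Dur20}.

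The function $s\mapsto s\log(1+n^2/s)$ is increasing and $L\le n$. The bound of Theorem~\ref{thm:algo} is therefore $\Oh(n^2(\log\log n)^2/\log n)$.
\end{proof}

\section{The algorithm}\label{sec:algo}

We use van Emde Boas queues \cite{vEB75}, which support insertions, deletions, and predecessor and successor queries on keys from $\{0,\ldots,n\}$ in $\Oh(\log\log n)$ time. We need $\Oh(n)$ of them. To create an empty queue in constant time, we allocate its substructures on demand and initialize its arrays lazily \cite[Exercise~2.12]{AHU74}.

The algorithm sorts the symbols in $\Oh(n\log n)$ time and processes them in increasing order, skipping those that occur in only one sequence. For each symbol it has two queues with its positions in $A$ and in $B$.

As in \cite{CZF07,Dur20}, we keep a set $Q_v$ for every $v\ge1$. It consists of those significant pairs of value $v$, among the symbols processed so far, that are minimal with respect to $\le$. We also put $Q_0=\{(0,0)\}$. When the points of $Q_v$ are sorted by increasing $x$, their coordinates $y$ decrease. We store $Q_v$ in two queues, one for each coordinate. To insert a point, we check with one query that no point of $Q_v$ lies below it. We then delete the points that lie above it, which are consecutive. This takes amortized $\Oh(\log\log n)$ time.

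\begin{claim}[Algorithm invariant]\label{claim:inv}
Suppose that the significant pairs of exactly the symbols smaller than $\sigma$ have been inserted, and let $w\ge1$. A cell of the grid of $\sigma$ has $g(i,j)\ge w$ if and only if $Q_{w-1}$ contains a point $(x,y)$ with $x<x_i$ and $y<y_j$.
\end{claim}
\begin{proof}
For $w=1$ both conditions hold, so let $w\ge2$. Such a point clearly gives a chain of length $w$. Conversely, if $g(i,j)\ge w$, then a longest chain ending with $(x_i,y_j)$ contains a pair $p$ of value $w-1$. Take a minimal pair $p'\le p$ with the same symbol and value. It is significant, so $Q_{w-1}$ contains a point that is at most $p'$.
\end{proof}

The new part of the algorithm is a way to list the significant $\sigma$-pairs without looking at the other cells, or at all the sets $Q_v$. For $w\ge1$, let $C_w$ be the set of minimal cells among those with $g(i,j)\ge w$. We call them the \emph{corners} of level $w$. By monotonicity,
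\begin{equation}\label{eq:corner}
(i,j)\in C_w\iff g^-(i,j)<w\le g(i,j).
\end{equation}
So the significant cells are exactly the corners of all levels. We order $C_w$ by increasing rows, or equivalently by decreasing columns.

A significant cell $q$ is a corner of $e(q)=g(q)-g^-(q)$ consecutive levels. We sweep through the levels, and touch $q$ only when it appears and when it disappears. Two subroutines are needed.

\begin{lemma}\label{lem:sub}
The following operations can be implemented.
\begin{enumerate}
\item $\textsc{Next}(j,w)$ returns the first corner of $C_w$ whose column is smaller than $j$, or reports that there is none. It takes $\Oh(\log\log n)$ time.
\item $\textsc{Value}(q,v)$, for a cell $q$ with $g(q)>v$, returns $g(q)$. It takes $\Oh(\log(1+g(q)-v)\cdot\log\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j=1$, there is no such corner. Otherwise its row is the least $i'$ with $g(i',j-1)\ge w$. To find it, take the point $(x,y)\in Q_{w-1}$ with the largest $y<y_{j-1}$. Among the points with $y<y_{j-1}$, this one has the smallest $x$. By Claim~\ref{claim:inv}, $i'$ is the first row with $x_{i'}>x$. If the point or the row does not exist, there is no corner. The column is the least $j'$ with $g(i',j')\ge w$, and is found symmetrically.

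By Claim~\ref{claim:inv}, one query decides whether $g(q)\ge w$. The operation \textsc{Value} tries $w=v+2,\,v+4,\,v+8,\ldots$ until the test fails, and finishes with a binary search.
\end{proof}

\begin{algorithm}[H]
\caption{Processing a symbol $\sigma$ whose grid has $b$ columns}
\begin{algorithmic}[1]
\State $C\gets$ the list containing the cell $(1,1)$, with value \Call{Value}{$(1,1),0$}
\While{$C$ is not empty}
  \State $v\gets$ the smallest value of a cell in $C$
  \State report all cells of $C$ with value $v$, and delete them from $C$
  \ForAll{maximal runs of consecutive deleted cells}
    \State $j\gets$ the column of the surviving cell before the run, or $b+1$ if there is none
    \While{$q=\textsc{Next}(j,v+1)$ exists and is not the surviving cell after the run}
      \State insert $q$ at the end of the gap left by the run, with value \Call{Value}{$q,v$}
      \State $j\gets$ the column of $q$
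    \EndWhile
  \EndFor
\EndWhile
\State insert every reported pair $p$ into $Q_{\val(p)}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The procedure reports every significant $\sigma$-pair exactly once, with its value, and reports nothing else. In every call $\textsc{Value}(q,v)$ we have $v=g^-(q)$.
\end{lemma}
\begin{proof}
Initially $C=C_1$, and $g^-(1,1)=0$. Suppose that an iteration of the main loop starts with $C=C_w$. Every cell of value at least $w$ lies above a corner of $C_w$, and so has value at least $v$. Hence $C_w=C_{w+1}=\ldots=C_v$. We show that the iteration ends with $C=C_{v+1}$.

By \eqref{eq:corner}, the surviving cells are exactly those of $C_v\cap C_{v+1}$. Consider a corner $q\in C_{v+1}\setminus C_v$. Again by \eqref{eq:corner}, we have $g^-(q)=v$. There is a corner $q'\in C_v$ with $q'\le q$, and it has been deleted, because $C_{v+1}$ is an antichain. A survivor that precedes $q$ in $C_{v+1}$ has a larger column than $q$, so it precedes $q'$ in $C_v$. A survivor that follows $q$ has a larger row than $q$, so it follows $q'$. Thus $q$ belongs to the gap left by the run containing $q'$. The inner loop lists, in order, all corners of $C_{v+1}$ in this gap.

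Consequently every corner of every level enters $C$ exactly once, and is reported when it leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Claim~\ref{claim:inv}, Lemma~\ref{lem:correct} and induction on the symbols, the algorithm finds all significant pairs. The largest reported value is $L$. With each reported pair $p$ we store the point of $Q_{\val(p)-1}$ given by Claim~\ref{claim:inv}. Following these pointers yields an LCIS.

We keep $C$ as a doubly linked list. Its cells are also stored in buckets according to their values, and one more queue holds the values of the non-empty buckets. Whenever we delete a cell, we mark its current predecessor in the list (possibly the head of the list). The marks that survive all deletions of the iteration indicate the runs.

Each call of \textsc{Next} either inserts a cell or finishes a run, and each run contains a deleted cell. So all the work outside \textsc{Value} takes $\Oh(n\log n+s\log\log n)$ time.

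By Lemmas~\ref{lem:sub} and~\ref{lem:correct}, computing the value of a significant cell $q$ takes $\Oh(\log(1+e(q))\log\log n)$ time. We have $e(i,j)\le g(i,j)-g(i,j-1)$, so the numbers $e(q)$ in one row sum to at most $L$. Over all rows of all grids they sum to at most $nL$. As in the analysis of doubling searches in \cite{Dur20,AG20}, concavity of the logarithm gives
\[ \sum_q\log(1+e(q))\ \le\ s\log\Big(1+\frac{nL}{s}\Big).\qedhere \]
\end{proof}

\section{Hard instances with a given profile}\label{sec:lower}

\subsection{Splitting a symbol}

In condition \eqref{eq:capacity}, a symbol of frequency $w\le f$ counts as a fraction $w^2/f^2$ of a symbol of frequency $f$. This exchange can actually be carried out.

\begin{lemma}\label{lem:split}
Let $f\ge w_1\ge\ldots\ge w_k$ be powers of two with $\sum_j w_j^2=f^2$, and let $\sigma$ have frequency at most $f$. We can replace $\sigma$ with $k$ new symbols, of frequencies at most $w_1,\ldots,w_k$, without changing the length of the LCIS.
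\end{lemma}
\begin{proof}
Number the rows and columns of an $f\times f$ grid from $0$. List its cells in the Z-order, that is, sort them by the number obtained by interleaving the binary digits of the row and of the column. If $i\le i'$ and $j\le j'$, then $(i,j)$ does not come after $(i',j')$.

Cut the list into consecutive intervals of lengths $w_1^2,\ldots,w_k^2$. Each interval starts at a multiple of its length, so the $j$-th one is a $w_j\times w_j$ square. Assign new symbols to the squares in \emph{decreasing} order. All of them compare with the other symbols as $\sigma$ did.

Let the occurrences of $\sigma$ in $A$ correspond to rows $0,1,\ldots$, and those in $B$ to columns $0,1,\ldots$. Replace each occurrence with the symbols of all squares that meet its row or column, in any order. The new symbols have the required frequencies.

A solution that used $\sigma$ in some cell can use the symbol of the square containing this cell instead. Conversely, every matching pair of a new symbol comes from a cell of its square. If one such pair precedes another in both sequences, their cells satisfy $i\le i'$ and $j\le j'$, so the second symbol is not larger than the first. A common increasing subsequence therefore contains at most one new symbol, and we can change it back to $\sigma$.
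\end{proof}

\begin{lemma}\label{lem:fit}
Let $u$ be a profile of capacity $\Lambda$. Let $F$ be a set of symbols that have at most $\Lambda$ occurrences in total, in some instance. We can replace them with a set of symbols that fits $8(1+\log\Lambda)\times u$, without changing the length of the LCIS. This takes time near-linear in $\|u\|$ and in the length of the instance.
\end{lemma}
\begin{proof}
For each of the $1+\log\Lambda$ powers of two $f\le\Lambda$, consider the symbols of $F$ with frequency in $(f/2,f]$. There are at most $2\Lambda/f$ of them, and we reserve eight copies of $u$ for them.

Replace every entry $u_i$ of these copies by the largest power of two $w\le\min(u_i,f)$. By \eqref{eq:capacity}, the numbers $w^2$ sum to at least $8\cdot f\Lambda/4=(2\Lambda/f)\cdot f^2$. Sort them in non-increasing order. Each divides $f^2$ and all the preceding ones, so the partial sums do not skip any multiple of $f^2$. This yields $2\Lambda/f$ disjoint groups, each of sum exactly $f^2$. Apply Lemma~\ref{lem:split} to each symbol, using its own group. A square of side $w$ contributes at most $2w$ elements, which gives the time bound.
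\end{proof}

Theorem~\ref{thm:encode} is the case in which $F$ contains all the symbols.

\subsection{Reduction from Orthogonal Vectors}

We combine Lemma~\ref{lem:fit} with the gadgets of Duraj, K\"unnemann and Polak. Let $\lcis(X,Y)$ denote the LCIS length of $X$ and $Y$. Their separator construction gives the following.

\begin{lemma}[{\cite[Section~3.4]{DKP19}}]\label{lem:dkp}
Let $X_1,\ldots,X_M$ and $Y_1,\ldots,Y_M$ be sequences, none of which has an increasing subsequence longer than $\delta$. In time linear in the output size, we can insert $\Oh(\delta M\log(2M))$ elements with new symbols into the concatenations $X_1\cdots X_M$ and $Y_1\cdots Y_M$, so that the resulting sequences satisfy
\[ \lcis(X,Y)=\max_{i,j}\lcis(X_i,Y_j)+D. \]
Here $D$ is an explicit number that depends only on $M$ and $\delta$.
\end{lemma}

We also use their vector gadgets, with repeated elements removed. For $\alpha,\beta\in\{0,1\}^d$, the sequences $U(\alpha)$ and $V(\beta)$ consist of one piece for each $z=1,\ldots,d$. In $U(\alpha)$ this piece is $(2z-1,2z)$ if $\alpha_z=0$, and $(2z-1)$ otherwise. In $V(\beta)$ it is $(2z,2z-1)$ if $\beta_z=0$, and $(2z)$ otherwise. A coordinate contributes one element to the LCIS unless $\alpha_z=\beta_z=1$. Hence $\lcis(U(\alpha),V(\beta))=d-\langle\alpha,\beta\rangle$.

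\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take an OV instance with $n$ vectors in each set, and let $u=u^{(n)}$ and $\Lambda=\Lambda(u)$. Round every $\min(u_i,\Lambda)$ down to a power of two. There are at most $1+\log\Lambda$ possible results, so some result $M\le\Lambda$ is obtained $k$ times, where
\[ kM^2\ \ge\ \frac{E}{4(1+\log\Lambda)}. \]
Note that $kM\le n$. Split the first set of vectors into groups of size $kM$ and the second one into groups of size $M$, repeating vectors if necessary. There are at most $4n^2/(kM^2)=\Ot(n^2/E)$ pairs of groups. We handle each of them with one instance of LCIS.

Let the two groups consist of vectors $\alpha_{i,\ell}$ and $\beta_j$, for $i,j\le M$ and $\ell\le k$. Let $X_i$ be the concatenation of the sequences $U(\alpha_{i,\ell})$ for $\ell=k,k-1,\ldots,1$, with $2d\ell$ added to all elements of the $\ell$-th one. Build $Y_j$ in the same way from $k$ copies of $V(\beta_j)$. Later gadgets have smaller symbols, so an increasing subsequence of $X_i$ or $Y_j$ stays within one gadget. It has length at most $2d$, and
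\[ \lcis(X_i,Y_j)=d-\min_\ell\,\langle\alpha_{i,\ell},\beta_j\rangle. \]
Lemma~\ref{lem:dkp} gives an instance whose LCIS has length $d+D$ if and only if the two groups contain an orthogonal pair.

The gadgets use at most $2dk$ symbols, each of frequency at most $M$, so these symbols fit $2d\times u$. The remaining symbols have at most $c\Lambda$ occurrences, for some power of two $c=\Oh(d\log n)$.

The profile $c^2\times u$ has capacity at least $c\Lambda$. Indeed, for $f\le\Lambda$ the left side of \eqref{eq:capacity} is at least $c^2f\Lambda$. For $\Lambda<f\le c\Lambda$ it is at least $c^2\Lambda^2\ge f\cdot c\Lambda$. We can thus apply Lemma~\ref{lem:fit} to the remaining symbols and the profile $c^2\times u$. The whole instance then fits $t\times u$ for some $t=\poly(d,\log n)$.

Building this instance and running the assumed algorithm takes $(n+E^{1-\varepsilon})\poly(d,\log n)$ time. Since $E\ge n^{1+\gamma}$, all pairs of groups together take $(n^{2-\gamma}+n^{2-\varepsilon})\poly(d,\log n)$ time, which contradicts the OV hypothesis.
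\end{proof}

\section{Final remarks and open problems related to LCIS}

Our counting argument also shows that the separator sequences of \cite{DKP19} have optimal length. These consist of $M$ blocks each, and the LCIS of the first $i$ blocks of one and the first $j$ blocks of the other has length $i+j$ plus a constant. Given any such sequences, append one new largest symbol to every block. All $M^2$ of its pairs are significant, so $M<32\Lambda$ by the proof of Theorem~\ref{thm:count}. The total length must then be $\Omega(M\log M)$, which is what their construction achieves.

The main gap that remains concerns symbols more frequent than the capacity. Such a symbol contributes $u_i\Lambda$ to our upper bound, but only $\Lambda^2$ to the lower bound. The simplest open case is that of $h\ll\sqrt n$ distinct symbols: can LCIS be solved in $\Ot(n)+\poly(h)$ time, or even in $\Ot(n+h^3)$?

Finally, Duraj \cite{Dur20} asked for an algorithm spending $(\log\log n)^{\Oh(1)}$ time per significant pair. Theorem~\ref{thm:algo} achieves this when $s\ge nL/\log^{\Oh(1)}n$, and loses at most one logarithm otherwise. Can the factor $\log(1+nL/s)$ be removed?

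\end{document}
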